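\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of uniqueness for the isotropic $L_p$-Minkowski problem below the affine exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the isotropic $L_p$-Minkowski problem on $\Sp^n$ has no solution other than the unit sphere when $-n-1-\frac{2n}{n+2}\le p<-n-1$. No symmetry is assumed. Uniqueness on some interval below $-n-1$ was recently proved by Wan, by Liu--Lu and by Rajpal. Our proof applies the classical Poincar\'e inequality of the Hilbert--Brunn--Minkowski operator to the Hessian of the squared support function, integrates by parts, and completes two squares. It uses no a priori estimates, no compactness argument and no bound on higher eigenvalues.
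\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge1$, let $\Omega\subset\R^{n+1}$ be a convex body with the origin in its interior, and let $\sigma:\Sp^n\to(0,\infty)$ be its support function. Write $A[\sigma]=\nabla^2\sigma+\sigma g$, where $g$ and $\nabla$ are the round metric and its connection. Lutwak's $L_p$-Minkowski problem \cite{Lutwak} prescribes the density $\sigma^{1-p}\det A[\sigma]$. Constant density gives the isotropic equation
\begin{equation}\label{eq:main}
  \det A[\sigma]=\sigma^{p-1}\qquad\text{on }\Sp^n .
\end{equation}
As usual, a \emph{solution} is a smooth $\sigma>0$ with $A[\sigma]>0$ that satisfies \eqref{eq:main}. This is no restriction, since a positive support function solving \eqref{eq:main} in the weak sense has these properties \cite[Proposition 1.2 and the following remark]{CW}.

\begin{problem}
For which $p$ is $\sigma\equiv1$ the only solution of \eqref{eq:main}?
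\end{problem}

Brendle--Choi--Daskalopoulos \cite{BCD} proved uniqueness for $-n-1<p<1$, and Ivaki--Milman \cite{IM} derived the case $-n-1<p\le-1$ from the local Brunn--Minkowski inequality. At the affine exponent $p=-n-1$ the solutions are the centred ellipsoids having the volume of the unit ball \cite{Calabi}.

Below this exponent, the case $n=1$ was settled by Andrews \cite{And03}: uniqueness holds down to $p=-7$ and fails beyond it. In every dimension there are non-spherical solutions when $p<-2n-5$ \cite{And00}. Uniqueness under symmetry assumptions was obtained by Du \cite{Du} and by Hu--Ivaki \cite{HI26}, the latter for unconditional bodies with $n\ge2$ and $-n-2\le p<-n-1$. Recently Wan \cite{Wan}, Liu--Lu \cite{LL} and Rajpal \cite[Theorem 1.1]{Rajpal} proved uniqueness without symmetry on some interval $(-n-1-\delta_n,-n-1)$. We give a short proof of their theorem, with an explicit $\delta_n$.

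\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\delta_n=\frac{2n}{n+2}$. If $-n-1-\delta_n\le p<-n-1$, then $\sigma\equiv1$ is the only solution of \eqref{eq:main}.
\end{theorem}

Since $\delta_n\ge1$ for $n\ge2$, this also removes the symmetry assumption from \cite[Corollary 1.3]{HI26}. We do not claim that $\delta_n$ is optimal, and for $n=1$ it is not.

The theorem follows by comparing two inequalities. To state them, put
\[
  N=n+1,\qquad \delta=-p-N,\qquad m=-p-2=N-2+\delta .
\]
Extend $\sigma$ to $\R^N\setminus\{0\}$ with homogeneity one, and let $u=\frac12\sigma^2$. Let $G=D^2u$ be the Euclidean Hessian, an $N\times N$ matrix. Write $\E$ for the mean over $\Sp^n$ with respect to $\sigma^p\,d\mu$, where $\mu$ is the round measure. With the Hilbert--Schmidt norm on matrices, set
\[
  \Var(G)=\E|G-\E G|^2,\qquad
  \cR=\E\big[\,|G-\sigma^2I|^2+(m-4)|\nabla u|^2\,\big].
\]
The first inequality comes from differentiating the equation twice.

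\begin{theorem}\label{thm:lower}
Every solution with $\delta>0$ satisfies $2n\Var(G)\le\delta\,\cR$.
\end{theorem}

The second goes the other way. It uses the equation only through the isotropy of $\sigma^p\,d\mu$.

\begin{theorem}\label{thm:upper}
Every solution with $0<\delta\le2$ satisfies $\cR\le(n+2)\Var(G)-\delta\,\E|\nabla u|^2$.
\end{theorem}

We briefly compare the available proofs. Rajpal \cite{Rajpal} derives uniform $C^0$ bounds from entropy estimates, obtains a gap above the eigenvalue $n$ of the Hilbert--Brunn--Minkowski operator from Caffarelli's estimates and compactness, and concludes by the method of \cite{IM,Du}. Liu--Lu \cite{LL} prove uniform $C^0$, $C^2$ and higher estimates, pass to a limit, identify it by Calabi's classification, and finish with a local rigidity argument. Neither proof gives a value of $\delta_n$. According to the account in \cite{Rajpal}, Wan \cite{Wan} proves a quantitative spectral gap using the Reilly formula and the solution of the KLS conjecture; we do not compare the resulting interval with ours. The proof below works with one fixed solution. Beyond standard calculus on convex hypersurfaces, it quotes only the classical inequality in Lemma \ref{lem:poincare}.

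Several ingredients have precedents. The idea of testing that inequality with functions built from the solution is due to Ivaki--Milman \cite{IM}, who use the position vector $X=D\sigma$; we go one derivative higher. Isotropy is known \cite{HI24,AR,LL} and is reproved here. The function $\tr G+\frac\delta2|X|^2$ is one of those to which the maximum principle is applied in \cite{BCD}. Exploiting the third-order term of a twice differentiated Monge--Amp\`ere equation goes back to Calabi and Pogorelov. It was used in integrated form for moment measures by Klartag \cite{Klartag}, and Klartag--Kolesnikov \cite{KK} apply a Poincar\'e inequality to functions of the Hessian of a transport potential. As we recall it, the step \eqref{eq:third} followed by an entrywise Poincar\'e inequality also appears, for moment measures, in work on the thin-shell inequality \cite{CK}. That reference is cited from memory, and no result of it is used. Our contribution is to run this argument on \eqref{eq:main} and to close it with Theorem \ref{thm:upper}.

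\subsection*{AI disclosure} This note was written by an AI system.

\section{Notation and preliminary results}

From now on $\sigma$ is a solution with $\delta>0$, and $A=A[\sigma]$. Points of $\Sp^n$ are denoted by $z$. The symbols $\nabla$ and $\Delta$ refer to the round sphere, while $D$ and the subscripts in $u_{ij},u_{ijk},\dots$ denote derivatives in $\R^N$. We write $(u^{ij})=G^{-1}$ and sum over repeated indices. The inner product of vectors, and of matrices, is $\ip{\cdot}{\cdot}$.

The map $X=D\sigma=\sigma z+\nabla\sigma$ parametrizes $\partial\Omega$ by its outer normal, with area element $\det A\,d\mu=\sigma^{p-1}d\mu$. Thus $\E$ is the mean with respect to the cone-volume measure, which is proportional to $\sigma\det A\,d\mu$. For a function $f$ on $\Sp^n$, the Hilbert--Brunn--Minkowski operator and the associated gradient norm are
\[
  \Delta_\Omega f=\sigma\ip{A^{-1}}{\nabla^2f}+2\ip{A^{-1}\nabla\sigma}{\nabla f},
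  \qquad
  |\nabla f|_\Omega^2=\sigma\ip{A^{-1}\nabla f}{\nabla f}.
\]
The following is Hilbert's spectral form of the Brunn--Minkowski inequality. It holds for the cone-volume measure of any smooth body with $\sigma>0$ and $A>0$; see \cite[Lemma 8]{And97} or \cite[Lemma 3.1]{IM}.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
For every $f\in C^2(\Sp^n)$,
\[
  n\,\E(f-\E f)^2\le\E|\nabla f|_\Omega^2=-\E[f\Delta_\Omega f].
\]
\end{lemma}

The equality here is an integration by parts, the cofactor tensor of $A$ being divergence free. We next express the equation and the operator in terms of $u$.

\begin{lemma}\label{lem:euclid}
The matrix $G$ is positive definite, and
\begin{equation}\label{eq:MA}
  \log\det D^2u=\delta\,(\log|x|-\log\sigma)\qquad\text{on }\R^N\setminus\{0\}.
\end{equation}
On $\Sp^n$ we have
\begin{equation}\label{eq:G}
  G\ge X\otimes X,\qquad Gz=\sigma^2z+\nabla u,\qquad \tr G=N\sigma^2+\Delta u,
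\end{equation}
and every $0$-homogeneous function $f$ satisfies
\begin{equation}\label{eq:op}
  \Delta_\Omega f=\sigma^2u^{ij}f_{ij},\qquad |\nabla f|_\Omega^2=\sigma^2u^{ij}f_if_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $G=X\otimes X+\sigma D^2\sigma$, where $D^2\sigma$ annihilates $z$ and equals $A$ on $z^\perp$. Put $b=\nabla\sigma$. In the splitting $\R^N=\R z\oplus z^\perp$,
\[
  G=\begin{pmatrix}\sigma^2&\sigma b^T\\ \sigma b& bb^T+\sigma A\end{pmatrix},\qquad
  \sigma^2G^{-1}=\begin{pmatrix}*&-(A^{-1}b)^T\\ -A^{-1}b&\sigma A^{-1}\end{pmatrix},\qquad
  D^2f=\begin{pmatrix}0&-(\nabla f)^T\\ -\nabla f&\nabla^2f\end{pmatrix}.
\]
Together with $Df=\nabla f$ and $\Delta u=|b|^2+\sigma\Delta\sigma$, this gives \eqref{eq:G} and \eqref{eq:op}. The Schur complement of $\sigma^2$ in $G$ is $\sigma A$. Hence $G>0$ and $\det G=\sigma^{n+2}\det A=\sigma^{-\delta}$ on $\Sp^n$. Both sides of \eqref{eq:MA} are $0$-homogeneous, so \eqref{eq:MA} follows.
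\end{proof}

Integration by parts on the round sphere gives, for every smooth $\varphi$,
\begin{equation}\label{eq:ibp}
  \E[\Delta\varphi]=-p\,\E\big[\sigma^{-1}\ip{\nabla\sigma}{\nabla\varphi}\big],
  \qquad
  \E[\sigma^2\Delta\varphi]=m\,\E\ip{\nabla u}{\nabla\varphi}.
\end{equation}

\begin{lemma}[Isotropy]\label{lem:iso}
For every constant symmetric trace-free matrix $T$,
\[
  \E\ip{Tz}{z}=0,\qquad |T|^2=N\,\E|Tz|^2,\qquad
  \E\big[N\sigma^2\ip{Tz}{z}+m\ip{Tz}{\nabla u}\big]=0 .
\]
\end{lemma}

\begin{proof}
The function $\varphi=\frac12\ip{Tz}{z}$ has $\Delta\varphi=-N\ip{Tz}{z}$, and $\nabla\varphi$ is the tangential part of $Tz$. The second formula in \eqref{eq:ibp} is then the third identity. The field $x\mapsto Tx$ is divergence free, so its flux $\int\ip{TX}{z}\sigma^{p-1}d\mu$ through $\partial\Omega$ vanishes. By the first formula in \eqref{eq:ibp},
\[
  0=\E\big[\ip{Tz}{z}+\sigma^{-1}\ip{Tz}{\nabla\sigma}\big]=\Big(1+\frac Np\Big)\E\ip{Tz}{z}.
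\]
As $p\ne-N$, the first identity follows. Applying it to $T^2-\frac1N|T|^2I$ gives the second.
\end{proof}

\section{Variance estimate for the Hessian of a solution}

The entries of $G$ are $0$-homogeneous, so \eqref{eq:op} applies to them. We let $\Delta_\Omega$ act on $G$ entry by entry and write $|\nabla G|_\Omega^2=\sum_{j,k}|\nabla u_{jk}|_\Omega^2$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
On $\Sp^n$ we have $D^2\log|x|=I-2z\otimes z$ and $\sigma^2D^2\log\sigma=G-2X\otimes X$. Differentiating \eqref{eq:MA} in the directions $k$ and $l$ and multiplying by $\sigma^2$ therefore gives
\[
  \Delta_\Omega u_{kl}=\sigma^2u^{ia}u^{jb}u_{ijk}u_{abl}
  -\delta\big(G-\sigma^2I-2X\otimes X+2\sigma^2z\otimes z\big)_{kl}.
\]
We contract this with $u_{kl}$ and estimate the two terms.

At a given point, choose orthonormal coordinates in which $G$ is diagonal, with eigenvalues $\lambda_i>0$. Since $u_{ijk}$ is symmetric in $j$ and $k$, the first term is
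\begin{equation}\label{eq:third}
  \sigma^2\sum_{i,j,k}\frac{\lambda_k}{\lambda_i\lambda_j}\,u_{ijk}^2
  =\sigma^2\sum_{i,j,k}\frac12\Big(\frac{\lambda_k}{\lambda_j}+\frac{\lambda_j}{\lambda_k}\Big)\frac{u_{ijk}^2}{\lambda_i}
  \ge\sigma^2\sum_{i,j,k}\frac{u_{ijk}^2}{\lambda_i}=|\nabla G|_\Omega^2 .
\end{equation}
For the second term, \eqref{eq:G} gives
\begin{gather*}
  \ip{G}{G-\sigma^2I}=|G-\sigma^2I|^2+\sigma^2\Delta u,\qquad \ip{Gz}{z}=\sigma^2,\\
  \ip{GX}{X}\ge|X|^4=(\sigma^2+|\nabla\sigma|^2)^2\ge\sigma^4+2|\nabla u|^2 .
\end{gather*}
Altogether,
\[
  \ip{G}{\Delta_\Omega G}\ge|\nabla G|_\Omega^2-\delta\big(|G-\sigma^2I|^2+\sigma^2\Delta u-4|\nabla u|^2\big).
\]
Now take means. The left side has mean $-\E|\nabla G|_\Omega^2$, and $\E[\sigma^2\Delta u]=m\,\E|\nabla u|^2$ by \eqref{eq:ibp}. Hence $2\,\E|\nabla G|_\Omega^2\le\delta\cR$. Finally, Lemma \ref{lem:poincare} applied to each entry of $G$ gives $n\Var(G)\le\E|\nabla G|_\Omega^2$.
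\end{proof}

\section{Uniqueness below the affine exponent}

It remains to bound $\cR$ by the variance. The variance does not see the constant matrix $\E G$, and isotropy is what controls the trace-free part of this matrix.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write
\[
  G=sI+T+F,
\]
where $s\in\R$ and the trace-free matrix $T$ are constant and $\E F=0$. Then $\Var(G)=\E|F|^2$. In the splitting $\R z\oplus z^\perp$, write
\[
  F=\begin{pmatrix}f&\phi^T\\ \phi&F'\end{pmatrix},\qquad\text{so that}\qquad |F|^2=f^2+2|\phi|^2+|F'|^2 .
\]
Put $t=\tr F'$, $w=\sigma^2-s$ and $\beta=\nabla u$. By \eqref{eq:G},
\[
  Tz=Gz-sz-Fz=(w-f)z+(\beta-\phi).
\]
The first identity of Lemma \ref{lem:iso} allows us to replace $\sigma^2$ by $w$ in the third. The second and third identities then read
\begin{gather}
  |T|^2=N\,\E\big[(w-f)^2+|\beta-\phi|^2\big],\label{eq:T}\\
  \E\big[Nw(w-f)+m\ip{\beta}{\beta-\phi}\big]=0.\label{eq:orth}
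\end{gather}
Since $G-\sigma^2I=F+T-wI$, with $\tr T=0$ and $\E\ip{F}{T}=0$, we have
\[
  \cR=|T|^2+\E\big[|F|^2+Nw^2-2w(f+t)+(m-4)|\beta|^2\big].
\]
Insert \eqref{eq:T} and subtract $2(1+\frac1N)$ times \eqref{eq:orth}. This gives $\cR=\E\big[|F|^2+P+Q\big]$, where, using $N-m=2-\delta$,
\begin{align*}
  P&=N(w-f)^2+Nw^2-2w(f+t)-2(N+1)\,w(w-f)\\
   &=Nf^2-2w^2-2wt,\\[3pt]
  Q&=N|\beta-\phi|^2+(m-4)|\beta|^2-2\big(m+\tfrac mN\big)\ip{\beta}{\beta-\phi}\\
   &=N|\phi|^2-\big(2+\delta+\tfrac{2m}N\big)|\beta|^2+2\big(\delta-2+\tfrac mN\big)\ip{\beta}{\phi}.
\end{align*}
Completing the square in $w$ and using $t^2\le n|F'|^2$, we get
\[
  P\le Nf^2+\tfrac12t^2\le N\big(f^2+|F'|^2\big).
\]
The assumption $0<\delta\le2$ gives $0<m\le N$, and so $|\delta-2+\frac mN|\le2$. Completing the square in $|\beta|$, we get
\[
  Q\le N|\phi|^2-(2+\delta)|\beta|^2+4|\beta||\phi|\le(N+2)|\phi|^2-\delta|\beta|^2 .
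\]
As $N+2\le2N$, the two bounds add up to $P+Q\le N|F|^2-\delta|\beta|^2$. Therefore
\[
  \cR\le(N+1)\Var(G)-\delta\,\E|\nabla u|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $0<\delta\le\frac{2n}{n+2}<2$, so Theorems \ref{thm:lower} and \ref{thm:upper} both apply and yield
\[
  \big(2n-(n+2)\delta\big)\Var(G)+\delta^2\,\E|\nabla u|^2\le0 .
\]
Both terms are non-negative. Hence $\nabla u\equiv0$, and $\sigma$ is a positive constant on $\Sp^n$. Equation \eqref{eq:main} becomes $\sigma^n=\sigma^{p-1}$, and since $p\neq n+1$ this forces $\sigma\equiv1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And97} B. Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Int. Math. Res. Not. 1997, no. 20, 1001--1031.

\bibitem{And00} B. Andrews, \emph{Motion of hypersurfaces by Gauss curvature}, Pacific J. Math. 195 (2000), 1--34.

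\bibitem{And03} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. 16 (2003), 443--459.

\bibitem{AR} B. Andrews and D. Rajpal, \emph{Affine boosted Gauss curvature flow}, arXiv:2611.25390.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

\bibitem{Calabi} E. Calabi, \emph{Complete affine hyperspheres. I}, Symposia Mathematica X (1972), 19--38.

\bibitem{CK} Y. Chen and B. Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, preprint, 2026.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.

\bibitem{Du} S.-Z. Du, \emph{Uniqueness of $L_p$ Minkowski problem in the supercritical range}, arXiv:2504.06946.

\bibitem{HI24} Y. Hu and M. N. Ivaki, \emph{Stability of the cone-volume measure with near constant density}, arXiv:2408.06172.

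\bibitem{HI26} Y. Hu and M. N. Ivaki, \emph{Centro-affine Poincar\'e inequality: Unconditional convex bodies}, arXiv:2607.20223.

\bibitem{IM} M. N. Ivaki and E. Milman, \emph{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023), Paper No. 109350.

\bibitem{Klartag} B. Klartag, \emph{Logarithmically-concave moment measures I}, arXiv:1309.2767.

\bibitem{KK} B. Klartag and A. V. Kolesnikov, \emph{Eigenvalue distribution of optimal transportation}, Anal. PDE 8 (2015), 33--55.

\bibitem{LL} Y. Liu and J. Lu, \emph{Remarks on uniqueness and nonuniqueness for the isotropic $L_p$-Minkowski problem with $p<-n$}, arXiv:2611.22527.

\bibitem{Lutwak} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I. Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

\bibitem{Rajpal} D. Rajpal, \emph{Uniqueness of $L_p$ Minkowski problem in the supercritical range near the affine exponent}, arXiv:2611.27558.

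\bibitem{Wan} Y. Wan, \emph{Spectral gaps and uniqueness in the isotropic $L_p$ Minkowski problem}, arXiv:2509.08588.

\end{thebibliography}
\end{document}
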